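\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Planelike minimizers and the Bernstein problem]{Planelike minimizers and the Bernstein problem\\ for nonlocal perimeters of Minkowski type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the $r$-perimeter, that is, the normalized volume of the $r$-neighborhood of the boundary of a set, perturbed by a periodic volume term $g$. For every $r>0$ and every locally integrable $g$, we find the exact threshold on $g$ for the existence of planelike minimizers. We also find the optimal order of the width of the strip, and the radii for which the threshold itself is always admissible.

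When $g=0$, we solve the Bernstein problem: the nontrivial entire minimizers are half-spaces in dimension $n\le7$, while for $n\ge8$ the Simons cone gives a nonflat minimizer for every $r$. The proof uses new density estimates, which do not depend on the initial density.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the entire minimizers of a nonlocal perimeter which behaves like a surface energy above a given scale $r$ and like a volume below it. A systematic study of these minimizers was started by Cesaroni, Dipierro, Novaga and Valdinoci in \cite{CDNV}. They constructed planelike minimizers in periodic media, for $r<1$ and for a forcing term that is small in $L^\infty$. They also asked whether their density estimates can be made independent of the initial density, and whether a Bernstein theorem holds.

Planelike minimizers for the classical perimeter go back to Caffarelli and de la Llave \cite{CL}. Chambolle and Thouroude \cite{CT} obtained them as level sets of solutions of a convex cell problem, under a coercivity assumption; see also \cite{CGN}. For perimeters defined by singular kernels, we refer to \cite{CV} and to the recent paper \cite{DNVV}, where the cell problem is used with a small forcing term. These results do not cover the $r$-perimeter, for which \cite{CDNV} is, to our knowledge, the best available result.

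Here we replace the smallness assumption by a sharp condition, and we answer both questions of \cite{CDNV}. The rest of this section describes the setting and states the results.

\subsection{The nonlocal perimeter and its minimizers}

We write $|\cdot|$ for the Lebesgue measure. Suprema and infima of measurable functions are essential ones, and $\osc=\sup-\inf$. Unless otherwise stated, $C$ and $c$ are positive constants depending only on $n$. For $Z\subseteq\R^n$ we let $Z\oplus B_\rho:=\bigcup_{z\in Z}B_\rho(z)$. The sets whose energy we compute are identified with their points of density one.

Given $r>0$ and a measurable set $E\subseteq\R^n$, consider the closed sets
\[
E^\inn:=\{x:|B_r(x)\setminus E|=0\},\qquad E^\out:=\{x:|B_r(x)\cap E|=0\}.
\]
Their distance is at least $2r$, and the complement of their union is $S_E:=(\partial E)\oplus B_r$. For $g\in L^1_{\rm loc}(\R^n)$, we set
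\[
\Per_r(E,\Omega):=\frac{|S_E\cap\Omega|}{2r},\qquad
\F(E,\Omega)=\F_{r,g}(E,\Omega):=\Per_r(E,\Omega)+\int_{E\cap\Omega}g .
\]

\begin{definition}[\cite{CDNV}]
A set $E$ is a minimizer for $\F$ in a bounded open set $\Omega$ if $\F(E,\Omega)\le\F(F,\Omega)$ whenever $F$ agrees with $E$ outside $\{x:B_r(x)\subseteq\Omega\}$. It is a Class~A minimizer if it is a minimizer in every ball.
\end{definition}

The energy extends to locally bounded functions by
\[
\F(u,\Omega):=\int_\Omega\Big(\frac1{2r}\osc_{B_r(x)}u+g(x)u(x)\Big)dx .
\]
This functional is convex and positively $1$-homogeneous. By Fatou's Lemma, it is lower semicontinuous under local weak-$*$ convergence in $L^\infty$. We have the coarea formula \cite[Lemma 1.1]{CDNV}
\begin{equation}\label{coarea}
\frac1{2r}\int_\Omega\osc_{B_r(x)}u\,dx=\int_{\R}\Per_r(\{u>s\},\Omega)\,ds .
\end{equation}
We will also use the Lipschitz function $f_E:=\min\{1,\dist(\cdot,E^\out)/(2r)\}$, which satisfies
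\begin{equation}\label{fE}
|f_E-\chi_E|\le\chi_{S_E}\quad\text{and}\quad|\nabla f_E|\le\frac{\chi_{S_E}}{2r}\qquad\text{a.e.}
\end{equation}

\subsection{Planelike minimizers in periodic media}

Let $Q:=[0,1)^n$; ``periodic'' means $\Z^n$-periodic. A set $E$ is planelike in the direction $\omega\in S^{n-1}$ if, for some $M>0$ and up to null sets,
\begin{equation}\label{PL}
\{\omega\cdot x\le-M\}\subseteq E\subseteq\{\omega\cdot x\le M\}.
\end{equation}
For periodic $g$, let $\lambda_r(g)$ be the least $\lambda\ge0$ such that
\begin{equation}\label{lambda}
\Big|\int_{G\cap Q}g\Big|\le\lambda\,\Per_r(G,Q)\qquad\text{for all periodic sets }G,
\end{equation}
with $\lambda_r(g):=+\infty$ if there is none. The choice $G=\R^n$ shows that $g$ has zero average when $\lambda_r(g)$ is finite.

\begin{theorem}\label{T:plane}
Let $r>0$, let $g\in L^1_{\rm loc}(\R^n)$ be periodic, and let $\lambda:=\lambda_r(g)$.
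\begin{itemize}
\item[(i)] If $\F_{r,g}$ has a Class~A minimizer that is planelike in some direction, then $\lambda\le1$.
\item[(ii)] If $\lambda<1$, then for every $\omega\in S^{n-1}$ there is a Class~A minimizer $E$ satisfying \eqref{PL} with
\[
M=\frac{C}{1-\lambda},
\]
where $C$ depends only on $n$. Moreover, $E\subseteq E+k$ for all $k\in\Z^n$ with $\omega\cdot k\ge0$. In particular, $E+k=E$ if $\omega\cdot k=0$.
\item[(iii)] If $r\ge\sqrt n/2$, the conclusion of {\rm(ii)} holds for all $\lambda\le1$, with $M=\sqrt n+1$.
\end{itemize}
\end{theorem}

The hypothesis is easy to check:

\begin{proposition}\label{P:lambda}
Let $g$ be periodic, with zero average. If $r\le\sqrt n/2$, then $\lambda_r(g)\le C\|g\|_{L^n(Q)}$. If $r\ge\sqrt n/2$, then $\lambda_r(g)=r\|g\|_{L^1(Q)}$.
\end{proposition}

Thus Theorem~\ref{T:plane} contains \cite[Theorem 1.21]{CDNV}, where $r<1$ and $\|g\|_{L^\infty}\le\eta(n)$. For $r\ge\sqrt n/2$, it says that planelike minimizers exist if and only if $g$ has zero average and $r\|g\|_{L^1(Q)}\le1$. The next result shows that neither the range of $r$ in (iii) nor the order of the width in (ii) can be improved.

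\begin{theorem}\label{T:sharp}
Let $n\ge2$.
\begin{itemize}
\item[(i)] For every $r<\sqrt n/2$ there is a periodic $g\in L^1_{\rm loc}(\R^n)$, with $\lambda_r(g)=1$, for which no Class~A minimizer is planelike in the direction $e_n$.
\item[(ii)] For every small $\delta>0$ there are $r\in(0,1)$ and a periodic $g\in L^1_{\rm loc}(\R^n)$, with $\lambda_r(g)\le1-\delta$, for which every Class~A minimizer satisfying \eqref{PL} with $\omega=e_n$ has $M\ge c/\delta$.
\end{itemize}
\end{theorem}

In (ii) the radius depends on $\delta$, so the statement concerns bounds that are uniform in $r$. The passage from the cell problem to planelike minimizers follows the strategy of \cite{CT}.

\subsection{Density estimates}

The estimates of \cite[Theorem 1.18]{CDNV} give an exponential growth of the volume of a minimizer until it reaches the order $r^n$. The number of steps that this takes depends on the initial volume. We show that a fixed number of steps is enough.

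\begin{theorem}\label{T:density}
Let $E$ be a minimizer for $\Per_r$ in $\Omega$, let $x_0\in\overline E$, and let $B_R(x_0)\subseteq\Omega$ with $R\ge4r$. Then
\[
|E\cap B_R(x_0)|\ge4^{-n}|B_R|.
\]
If $R$ is an integer multiple of $4r$, then $4^{-n}$ can be replaced by $2^{-n}$.
\end{theorem}

The proof rests on a characterization of minimizers by a condition of the type in Hall's marriage theorem (Lemma~\ref{L:Hall}). A related duality with optimal transport is known in adversarial classification \cite{BCM,PJ}.

\subsection{Class~A minimizers and the Bernstein problem}

Half-spaces are Class~A minimizers for $\Per_r$, and for $n=1$ they are the only nontrivial ones \cite[Proposition 1.10 and Theorem 1.11]{CDNV}. The case $n\ge2$ is left open there, as is the analogous question for functions in \cite{CDNV2}. We prove that the critical dimension is the classical one.

\begin{theorem}\label{T:Bern}
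Let $r>0$.
\begin{itemize}
\item[(i)] If $2\le n\le7$, every Class~A minimizer for $\Per_r$ is $\varnothing$, $\R^n$ or a half-space.
\item[(ii)] If $n\ge8$, the set $\{(x,y,z)\in\R^4\times\R^4\times\R^{n-8}:|x|<|y|\}$ is a Class~A minimizer for $\Per_r$.
\end{itemize}
\end{theorem}

Part (i) comes from a rigidity result valid in all dimensions.

\begin{theorem}\label{T:flat}
Let $n\ge2$ and let $E$ be a Class~A minimizer for $\Per_r$. If $E/R_j$ converges in $L^1_{\rm loc}$ to a half-space for some $R_j\to+\infty$, then $E$ is a half-space.
\end{theorem}

In particular, when $g=0$, all planelike minimizers are half-spaces. The scheme of the proof, an improvement of flatness down to an arbitrarily small fixed height, is due to Savin \cite{S} for phase transitions. The use of the distance function as a supersolution is inspired by Caffarelli and C\'ordoba \cite{CC}. The new point is that, for $\Per_r$, the distance from $E^\out$ is exactly superharmonic wherever it exceeds $2r$. For Theorem~\ref{T:Bern}(ii), we turn the vector field of De Philippis and Paolini \cite{DP} into a transport map. The corresponding questions for fractional perimeters are addressed in \cite{dPW,NP,P}.

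\subsection{Organization of the paper}

Section~\ref{S:cell} contains the proofs of Theorem~\ref{T:plane} and Proposition~\ref{P:lambda}. The examples of Theorem~\ref{T:sharp} are built in Section~\ref{S:sharp}. The remaining sections do not depend on these two. The density estimates are proved in Section~\ref{S:density}, the rigidity results in Section~\ref{S:rigid}, and the minimality of the Simons cone in Section~\ref{S:Simons}.

\section{The cell problem -- Proofs of Theorem~\ref{T:plane} and Proposition~\ref{P:lambda}}\label{S:cell}

We begin with an isoperimetric inequality on the torus.

\begin{lemma}\label{L:iso}
Let $r\le\sqrt n/2$ and let $G$ be periodic, with $0<|G\cap Q|\le1/2$. Then
\[
c\,r^{n-1}\le|Q\setminus G^\out|^{\frac{n-1}n}\le C\,\Per_r(G,Q).
\]
\end{lemma}

\begin{proof}
The periodic set $S_G$ contains a ball of radius $r$, so $|S_G\cap Q|\ge cr^n$. This gives the first inequality, and also
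\[
|S_G\cap Q|^{\frac{n-1}n}\le C\,\Per_r(G,Q).
\]
If $n=1$ or $|S_G\cap Q|\ge1/4$, we are done. Otherwise $f_G$ vanishes on $G^\out\cap Q$, which has measure at least $1/4$. The Sobolev--Poincar\'e inequality and \eqref{fE} then give $|G^\inn\cap Q|^{\frac{n-1}n}\le C\,\Per_r(G,Q)$. We conclude by adding the two estimates.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:lambda}]
Both sides of \eqref{lambda} are unchanged if $G$ is replaced by its complement, so we may assume $0<|G\cap Q|\le1/2$. For $r\le\sqrt n/2$, use H\"older's inequality and Lemma~\ref{L:iso}. For $r\ge\sqrt n/2$, every ball of radius $r$ contains an open unit cube, so $\Per_r(G,Q)=1/(2r)$. The largest value of the left-hand side of \eqref{lambda} is $\frac12\|g\|_{L^1(Q)}$, and the claim follows.
\end{proof}

Let $\lambda=\lambda_r(g)$ be finite. For bounded periodic $v$, formulas \eqref{coarea} and \eqref{lambda} give
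\begin{equation}\label{dual}
\Big|\int_Qgv\Big|\le\lambda J(v),\qquad\text{where }J(v):=\frac1{2r}\int_Q\osc_{B_r(x)}v\,dx .
\end{equation}
Fix $\omega\in S^{n-1}$ and let $\ell(x):=-\omega\cdot x$. The \emph{cell problem} is to minimize $\F(\cdot,Q)$ in
\[
\mathcal A_\omega:=\{\ell+v:\ v\in L^\infty(\R^n)\text{ is periodic}\}.
\]
Adding a constant to $v$ does not change the energy.

\begin{lemma}\label{L:cell}
If $r<\sqrt n/2$ and $\lambda<1$, the cell problem has a solution $\ell+v$ with $\osc_Qv\le C/(1-\lambda)$. If $r\ge\sqrt n/2$ and $\lambda\le1$, it has a solution with $\osc_Qv\le2\sqrt n$.
\end{lemma}

\begin{proof}
{\bf Case 1: $r<\sqrt n/2$.} By \eqref{dual},
\[
\F(\ell+v,Q)\ge(1-\lambda)J(v)-1+\int_Qg\ell .
\]
By \eqref{coarea} and Lemma~\ref{L:iso}, $J(v)\ge cr^{n-1}\osc_Qv$. Hence the direct method gives a solution $u=\ell+v$.

Let $m$ be a median of $v$ in $Q$. For $m\le t<\sup v$, set
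\[
v_t:=(v-t)^+,\qquad\mu(t):=\Big|\Big\{x\in Q:\sup_{B_r(x)}v>t\Big\}\Big|=|Q\setminus\{v>t\}^\out|.
\]
In every ball $B=B_r(x)$ we have $\osc_Bv=\osc_B(v-v_t)+\osc_Bv_t$ and $\osc_B\ell=2r$. Therefore
\[
\osc_Bu\ge\osc_B(u-v_t)+\osc_Bv_t-4r,
\]
and the term $4r$ can be dropped if $\sup_Bv\le t$. Comparing $u$ with $u-v_t$ and using \eqref{dual}, we find $(1-\lambda)J(v_t)\le2\mu(t)$. By \eqref{coarea} and Lemma~\ref{L:iso},
\[
Y(t):=\int_t^{\sup v}\mu(s)^{\frac{n-1}n}ds\le K\mu(t),\qquad K:=\frac{C}{1-\lambda}.
\]
Thus $Y(m)\le K$ and $(Y^{1/n})'\le-\frac1nK^{\frac1n-1}$ a.e.\ in $(m,\sup v)$. It follows that $\sup v-m\le nK$. Changing the signs of $u$, $g$ and $\omega$ gives $m-\inf v\le nK$.

{\bf Case 2: $r\ge\sqrt n/2$.} Let $B=B_r(x)$. The ball of radius $\sqrt n/2$ centered at $x-(r-\sqrt n/2)\omega$ lies in $B$ and contains an open unit cube. On this cube $\ell\ge\sup_B\ell-\sqrt n$. Hence, for every bounded periodic $v$,
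\begin{equation}\label{top}
\sup_B(\ell+v)=\sup_B\big(\ell+\max\{v,\sup v-\sqrt n\}\big),
\end{equation}
and a symmetric formula holds for the infimum.

Suppose that $\inf v=0$ and $\sup v=L>2\sqrt n$. Let $\psi:=\min\{(v-\sqrt n)^+,L-2\sqrt n\}$ and $\tilde v:=v-\psi$. Then $\inf\tilde v=0$, $\sup\tilde v=2\sqrt n$, and
\[
\max\{\tilde v,\sqrt n\}=\max\{v,L-\sqrt n\}-(L-2\sqrt n),\qquad\min\{\tilde v,\sqrt n\}=\min\{v,\sqrt n\}.
\]
So \eqref{top} and its counterpart give $\osc_B(\ell+v)=\osc_B(\ell+\tilde v)+\osc_B\psi$. By \eqref{dual},
\[
\F(\ell+v,Q)\ge\F(\ell+\tilde v,Q)+(1-\lambda)J(\psi)\ge\F(\ell+\tilde v,Q).
\]
It is therefore enough to minimize under the constraint $0\le v\le2\sqrt n$, and the direct method applies.
\end{proof}

The truncation argument in the next proof is standard; compare \cite[Section 3]{CDNV2}.

\begin{lemma}\label{L:levels}
If $u$ solves the cell problem, then $\{u>t\}$ is a Class~A minimizer for all but countably many $t$.
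\end{lemma}

\begin{proof}
Let $\varphi$ be bounded with compact support, and let $\Omega$ be a ball containing the $r$-neighborhood of this support. Take $N\in\N$ larger than the diameter of $\Omega$. Let $\varphi_N$ be the sum of the $N\Z^n$-translates of $\varphi$, and let $\bar\varphi$ be the average of $\varphi_N(\cdot+k)$ over $k\in\{0,\dots,N-1\}^n$. Then $\bar\varphi$ is periodic. Since $u(\cdot+k)-u$ is constant for $k\in\Z^n$, convexity gives
\begin{equation}\label{locmin}
0\le\F(u+\bar\varphi,Q)-\F(u,Q)\le N^{-n}\big(\F(u+\varphi,\Omega)-\F(u,\Omega)\big).
\end{equation}

For $h>0$, let $u_h:=\min\{(u-t)^+/h,1\}$ and $w:=u-hu_h$. Both are continuous nondecreasing functions of $u$. Hence $\F(u,\Omega)=h\F(u_h,\Omega)+\F(w,\Omega)$, while
\[
\F(u+h\varphi,\Omega)\le h\F(u_h+\varphi,\Omega)+\F(w,\Omega).
\]
So \eqref{locmin}, applied to $h\varphi$, yields $\F(u_h,\Omega)\le\F(u_h+\varphi,\Omega)$.

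For all but countably many $t$, the set $\{x:\inf_{B_r(x)\setminus B_j}u=t\}$ is null for every $j\in\N$. Fix such a $t$ and let $E:=\{u>t\}$. Let $F\Delta E\subseteq B_j$, and define $w_h:=\chi_F$ in $B_j$ and $w_h:=u_h$ elsewhere. Then $0\le w_h\le\chi_F$ and $w_h\to\chi_F$ as $h\to0$. For a.e.\ $x\in F^\inn$ we have $\inf_{B_r(x)\setminus B_j}u>t$, so $w_h=1$ in $B_r(x)$ for small $h$. Consequently,
\[
\limsup_{h\to0}\osc_{B_r(x)}w_h\le\osc_{B_r(x)}\chi_F\qquad\text{for a.e. }x .
\]
For any large ball $\Omega$, we conclude that
\[
\F(E,\Omega)\le\liminf_{h\to0}\F(u_h,\Omega)\le\limsup_{h\to0}\F(w_h,\Omega)\le\F(F,\Omega).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:plane}]
To prove (i), let $E$ be a planelike Class~A minimizer and let $G$ be periodic. Take a lattice cube $Q_N$ of side $N$ whose $2r$-neighborhood lies outside $E$. Comparison with $E\cup(G\cap Q_N)$ gives
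\[
0\le N^n\Big(\Per_r(G,Q)+\int_{G\cap Q}g\Big)+O(N^{n-1}).
\]
If instead the $2r$-neighborhood of $Q_N$ lies inside $E$, comparison with $E\setminus(G\cap Q_N)$ gives the same inequality with $-g$ in place of $g$. Letting $N\to+\infty$, we obtain $\lambda\le1$.

To prove (ii) and (iii), take $u=\ell+v$ from Lemma~\ref{L:cell}, normalized by $\inf v=-\sup v$. By Lemma~\ref{L:levels}, $E:=\{u>t\}$ is a Class~A minimizer for some $t\in(-1,1)$. It satisfies \eqref{PL} with $M=\frac12\osc_Qv+1$. Finally, $E+k=\{u>t-\omega\cdot k\}$ for $k\in\Z^n$, which gives the stated inclusions.
\end{proof}

\section{Optimality of the threshold and of the width -- Proof of Theorem~\ref{T:sharp}}\label{S:sharp}

We first prove a converse to Lemma~\ref{L:levels}.

\begin{lemma}\label{L:back}
Let $g$ be periodic with zero average, and let $E$ be a Class~A minimizer satisfying \eqref{PL} with $\omega=e_n$. Then the cell problem for $\omega=e_n$ has a solution $u$ with $|u+x_n|\le M+1$.
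\end{lemma}

\begin{proof}
Let $H:=\{x_n<0\}$ and $T_N:=[0,N)^{n-1}$. For a set $F$ that is planelike in the direction $e_n$, define
\begin{align*}
U_F(x)&:=\sum_{j\ge0}\chi_F(x+je_n)-\sum_{j<0}\big(1-\chi_F(x+je_n)\big),\\
\mathcal E_N(F)&:=\Per_r(F,T_N\times\R)+\int_{T_N\times\R}g\,(\chi_F-\chi_H).
\end{align*}
We have $U_F(x+e_n)=U_F(x)-1$ and $|U_E+x_n|\le M+1$. Also, $U_F=\sum_{j\in\Z}(\chi_F-\chi_H)(\cdot+je_n)$ in $\{0\le x_n<1\}$. So the subadditivity of the oscillation gives
\begin{equation}\label{UE}
\F(U_E,T_N\times[0,1))\le\mathcal E_N(E).
\end{equation}

Let $w\in\mathcal A_{e_n}$ and $F_t:=\{w>t\}$. Then $F_t-je_n=F_{t+j}$, $U_{F_t}=\lceil w-t\rceil$ and $\int_0^1U_{F_t}\,dt=w$. Hence \eqref{coarea} gives $\int_0^1\mathcal E_1(F_t)\,dt=\F(w,Q)$, and we can choose $t$ with $\mathcal E_1(F_t)\le\F(w,Q)$. Compare $E$ with the set that equals $F_t$ in $T_N\times\R$ and $E$ elsewhere. The gluing only affects the $r$-neighborhood of $\partial T_N\times\R$, within a fixed horizontal slab. Thus
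\begin{equation}\label{EN}
\mathcal E_N(E)\le N^{n-1}\F(w,Q)+O(N^{n-2}).
\end{equation}

Let $u_N$ be the average of $U_E(\cdot+(k,0))$ over $k\in\Z^{n-1}\cap T_N$. Then $u_N(\cdot+e_i)-u_N=O(1/N)$ for $i<n$. So a weak-$*$ limit point $u$ of $u_N$ belongs to $\mathcal A_{e_n}$ and satisfies $|u+x_n|\le M+1$. By convexity, semicontinuity, \eqref{UE} and \eqref{EN}, we have $\F(u,Q)\le\F(w,Q)$ for every $w\in\mathcal A_{e_n}$.
\end{proof}

Both examples come from the following construction. Suppose we are given sets $P_x^\pm\subseteq B_r(x)$ of positive measure, depending measurably on $x$, with $P^\pm_{x+k}=P^\pm_x+k$ for $k\in\Z^n$. Let
\[
g_P(y):=\frac1{2r}\int_{\R^n}\Big(\frac{\chi_{P_x^-}(y)}{|P_x^-|}-\frac{\chi_{P_x^+}(y)}{|P_x^+|}\Big)dx .
\]
We denote by $\langle v\rangle_P$ the average of $v$ on $P$. By Tonelli's Theorem and periodicity, $g_P$ is periodic and locally integrable, and
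\begin{equation}\label{gP}
\int_Qg_Pv=\frac1{2r}\int_Q\big(\langle v\rangle_{P_x^-}-\langle v\rangle_{P_x^+}\big)dx
\end{equation}
for all bounded periodic $v$. In particular, $\lambda_r(g_P)\le1$.

\begin{proof}[Proof of Theorem~\ref{T:sharp}{\rm(i)}]
{\bf Step 1: a chain of balls.} Let $p:=1$ if $r>1/2$. Otherwise let $p:=1/m$, with $m\in\N$ so large that $p<2r$. In both cases $r^2=(n-1)a^2+p^2/4$ for some $a\in(0,1/2)$. Let $\Lambda:=\Z^{n-1}\times p\Z$ and $\mathbf 1:=(1,\dots,1)\in\R^{n-1}$. Fix a sequence $0<t_1<t_2<\dots<\min\{a,\frac12-a\}$, and set
\[
y_i:=(t_i\mathbf 1,0),\qquad\bar x_i:=\big((a+t_i)\mathbf 1,p/2\big).
\]
The points of $y_i+\Lambda$ nearest to $\bar x_i$ are $y_i$ and $y_i+pe_n$, both at distance $r$. Moreover $|\bar x_i-y_{i+1}|<r$, and $\inf_{i>j}\dist(\bar x_i,y_j+\Lambda)>r$ for each $j$.

Let $x_i:=\bar x_i+\eta_ie_n$. If the numbers $\eta_i>0$ are small enough, the last two properties persist for $x_i$. In addition, $y_i+pe_n$ lies in $B_r(x_i)$, and it is the only point of $y_i+\Lambda$ in the closure of this ball. We can therefore choose radii $\rho_i\in(0,1)$ so small that the sets
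\[
Y_i:=B_{\rho_i}(y_i),\qquad A_i:=(Y_1\cup\dots\cup Y_i)+\Lambda,\qquad A:=\bigcup_iA_i
\]
satisfy $|B_r(x)\setminus A|>0$ for all $x$, and
\begin{equation}\label{chain}
B_r(x)\cap A_i=Y_i+pe_n\quad\text{and}\quad Y_{i+1}\subseteq B_r(x)\qquad\text{for all $x$ in a neighborhood of $x_i$.}
\end{equation}

{\bf Step 2: the forcing term.} Let $P_x^-:=B_r(x)\setminus A$. Let $P_x^+:=B_r(x)\cap A_i$, where $i$ is the least index for which this set is nonempty; if there is none, let $P_x^+:=B_r(x)$. The function $g:=g_P$ is $\Lambda$-periodic. For all $x$ and $i$,
\[
\langle\chi_{A_i}\rangle_{P_x^+}-\langle\chi_{A_i}\rangle_{P_x^-}=\osc_{B_r(x)}\chi_{A_i}.
\]
By \eqref{gP}, $\F(A_i,Q)=0$. Hence $\lambda_r(g)=1$.

{\bf Step 3: nonexistence.} Suppose that some Class~A minimizer is planelike in the direction $e_n$. By Lemma~\ref{L:back}, the cell problem has a solution $u=v-x_n$. By convexity, we may average $v$ over its translates by multiples of $pe_n$, and so assume that $v$ is $\Lambda$-periodic. We have
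\[
\F(u,Q)\le\F(u+\chi_{A_i},Q)\le\F(u,Q)+\F(A_i,Q)=\F(u,Q).
\]
So, for a.e.\ $x$, the oscillation of $u+\chi_{A_i}$ in $B=B_r(x)$ is the sum of the two oscillations. This forces $\sup_B(u+\chi_{A_i})=\sup_Bu+\sup_B\chi_{A_i}$. Hence $\sup_Bu=\sup_{B\cap A_i}u$ whenever $B$ meets $A_i$. By \eqref{chain},
\[
\sup_{Y_{i+1}}u\le\sup_{Y_i+pe_n}u=\sup_{Y_i}u-p\qquad\text{for all }i.
\]
This is impossible, since the balls $Y_i$ lie in a bounded set and $u$ is locally bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}{\rm(ii)}]
Let $L\ge4$, to be chosen, and let $r:=1/(28L)$. The function $\phi(x):=L\sin(2\pi x_1)-x_n$ is $7L$-Lipschitz, and $u_0:=\lceil\phi\rceil\in\mathcal A_{e_n}$. The oscillation of $u_0$ in $B_r(x)$ is at most $1$, and it vanishes outside
\[
S:=\{x:\dist(\phi(x),\Z)<1/4\}.
\]
Let $P_x^+$ and $P_x^-$ be the subsets of $B_r(x)$ where $u_0$ equals $\sup_{B_r(x)}u_0$ and $\inf_{B_r(x)}u_0$, respectively. Let $g:=(1-\delta)g_P$, so that $\lambda_r(g)\le1-\delta$. By \eqref{gP}, on $\mathcal A_{e_n}$ the energy $\F(\cdot,Q)$ differs by a constant from
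\[
\mathcal G(u):=\frac1{2r}\int_Q\Big(\osc_{B_r(x)}u-(1-\delta)\big(\langle u\rangle_{P_x^+}-\langle u\rangle_{P_x^-}\big)\Big)dx .
\]
The integrand is nonnegative, and outside $S$ it equals $\osc_{B_r(x)}u$. Also, $\mathcal G(u_0)\le\delta|S\cap Q|/(2r)=7\delta L$.

Let $E$ be a Class~A minimizer satisfying \eqref{PL} with $\omega=e_n$, and let $u$ be given by Lemma~\ref{L:back}. Let $\tilde u$ be a radial mollification of $u$ at scale $r$. Then $|\tilde u+x_n|\le M+1$ and $|\nabla\tilde u(x)|\le Cr^{-1}\osc_{B_r(x)}u$. Thus
\[
\int_{Q\setminus S}|\nabla\tilde u|\le C\,\mathcal G(u)\le C\,\mathcal G(u_0)\le C\delta L .
\]
Consider the curves
\[
[-\tfrac14,\tfrac14]\ni s\mapsto\big(s,x'',L\sin(2\pi s)+t\big),\qquad x''\in[0,1)^{n-2},\quad t\in[\tfrac14,\tfrac34].
\]
They avoid $S$ and have speed at most $7L$. As a function of $(s,x'',t)$, this parametrization is volume preserving and injective modulo $\Z^n$. By Fubini's Theorem, $\tilde u$ varies by at most $C_1\delta L^2$ along one of the curves, with $C_1=C_1(n)$. Along that curve $x_n$ increases by $2L$, so $2L\le2(M+1)+C_1\delta L^2$. For small $\delta$ we can take $L:=1/(C_1\delta)$, and we obtain $M\ge L/2-1\ge L/4$.
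\end{proof}

\section{A matching condition and density estimates -- Proof of Theorem~\ref{T:density}}\label{S:density}

From now on $g=0$. Note that the complement of a minimizer is a minimizer.

\begin{lemma}\label{L:Hall}
Let $E$ be a minimizer for $\Per_r$ in $\Omega$, and let $Z$ be a measurable set with $Z\oplus B_{2r}\subseteq\Omega$. Then
\begin{align}
Z\cap E^\inn=\varnothing\quad&\Longrightarrow\quad|Z|\le|(Z\oplus B_{2r})\cap E^\out|,\label{H1}\\
Z\cap E^\out=\varnothing\quad&\Longrightarrow\quad|Z|\le|(Z\oplus B_{2r})\cap E^\inn|.\label{H2}
\end{align}
Conversely, a set $E$ that satisfies \eqref{H1} and \eqref{H2} for all bounded Borel sets $Z$ is a Class~A minimizer.
\end{lemma}

\begin{proof}
The competitor $F:=E\cup(Z\oplus B_r)$ has $F^\inn\supseteq E^\inn\cup Z$ and $F^\out\supseteq E^\out\setminus(Z\oplus B_{2r})$. So $|S_E\cap\Omega|\le|S_F\cap\Omega|$ implies \eqref{H1}. Passing to complements gives \eqref{H2}.

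Conversely, let $F\Delta E$ be bounded and let $Z:=F^\inn\setminus E^\inn$. Since $Z\oplus B_{2r}$ does not meet $F^\out$, condition \eqref{H1} gives $|F^\inn\setminus E^\inn|\le|E^\out\setminus F^\out|$. In the same way, \eqref{H2} gives $|F^\out\setminus E^\out|\le|E^\inn\setminus F^\inn|$. The sum of these inequalities says that $|S_E\cap\Omega|\le|S_F\cap\Omega|$ for all large balls $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:density}]
Let $x_0=0$. For integers $k\ge1$ with $4kr\le R$, define $I_k:=E^\inn\cap B_{(4k-1)r}$, and define $m_k$ by $|I_k|=|B_1|m_k^n$. Since $0\in\overline E$, the ball $B_r$ does not meet $E^\out$. Hence \eqref{H2} gives $m_1\ge r$.

The set $I_k\oplus B_{2r}$ does not meet $E^\out$ either. If $4(k+1)r\le R$, then \eqref{H2} and the Brunn--Minkowski inequality give
\[
|I_{k+1}|\ge|I_k\oplus B_{2r}|\ge|B_1|(m_k+2r)^n .
\]
Thus $m_k\ge(2k-1)r$. Since $I_k\oplus B_r\subseteq E\cap B_{4kr}$, one more use of the Brunn--Minkowski inequality gives $|E\cap B_{4kr}|\ge|B_{2kr}|$. The largest admissible $k$ satisfies $4kr\ge R/2$, and both claims follow.
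\end{proof}

\section{Rigidity of Class~A minimizers -- Proofs of Theorems~\ref{T:flat} and~\ref{T:Bern}(i)}\label{S:rigid}

In this section $n\ge2$. We write $x=(x',x_n)$, and $B'_\rho$ is a ball in $\R^{n-1}$. Recall that the distance from a closed set is locally semiconcave outside the set, and that its gradient has norm one a.e.\ there. In particular, its positive level sets are null.

\subsection{The distance function}

Let $E$ be a Class~A minimizer with $\partial E\ne\varnothing$. By \eqref{H1}, $|E^\out|>0$. Let $D$ be the support of the measure $\chi_{E^\out}\,dx$, so that $D\subseteq E^\out$ and $|E^\out\setminus D|=0$. We set $d_E:=\dist(\cdot,D)$ and observe that $d_E\ge2r$ on $E^\inn$.

\begin{lemma}\label{L:dist}
The function $d=d_E$ has the following properties.
\begin{itemize}
\item[(a)] If $d(x)>2r$, then $B_{d(x)-r}(x)\subseteq E$.
\item[(b)] $d$ is superharmonic in $\{d>2r\}$.
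\item[(c)] Let $2r<s_1<s_2<s_3<s_4$ and let $K\subseteq\{s_3\le d\le s_4\}$ be compact. Let $\mathcal R(K)$ be the union of the segments joining the points of $K$ to their nearest points in $D$. Then
\[
\frac{|\mathcal R(K)\cap\{s_1<d<s_2\}|}{s_2-s_1}\ge\frac{|K|}{s_4-s_3}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{H1}, the open set $\{d>2r\}\setminus E^\inn$ contains no ball, so it is empty. Hence $B_{d(x)-2r}(x)\subseteq E^\inn$, which gives (a).

(b) By semiconcavity, the singular part of the distributional Hessian of $d$ is nonpositive. By Alexandrov's Theorem, it suffices to show that $\Delta d\le0$ at every point of $\{d>2r\}$ where $d$ has a second order expansion. Take this point as the origin and let $t:=d(0)$. The nearest point of $D$ is unique, and we may assume it is $te_n$. Since $d(se_n)=t-s$ for $0\le s\le t$, we have $\partial_{nn}d(0)=0$. After a rotation of $x'$,
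\[
d(x',0)=t-\frac12\sum_{i<n}\kappa_ix_i^2+o(|x'|^2),\qquad\Delta d(0)=-\sum_{i<n}\kappa_i .
\]
The inequality $d(x)\le|x-te_n|$ gives $1+t\kappa_i\ge0$.

Suppose that $\sum\kappa_i<0$. Choose $k_i>\kappa_i$ with $\sum k_i<0$, and let
\[
\Gamma:=\Big\{x_n=-\frac12\sum_{i<n}k_ix_i^2,\ |x'|\le\eta\Big\}.
\]
For small $\eta$, we have $d>t$ on $\Gamma\setminus\{0\}$. So the distance between $\Gamma$ and $D$ is attained only at the pair $(0,te_n)$. Let $\nu$ be the upward unit normal of $\Gamma$, let $\Phi(p,s):=p+s\nu(p)$, and let $j(p,s)$ be the Jacobian of $\Phi$. The function $j(0,s)=\prod_i(1+sk_i)$ is positive and log-concave on $[0,t]$, and its derivative at $s=0$ is negative. Therefore
\begin{equation}\label{jac}
0<j(0,t)<j(0,t-2r).
\end{equation}

For $\tau>0$, the set $W:=\{z\in D:\dist(z,\Gamma)<t+\tau\}$ has positive measure, by the definition of $D$. As $\tau\to0$, it shrinks to $te_n$, and the nearest points in $\Gamma$ of its elements tend to $0$. So, for small $\tau$, we have $W=\Phi(P)$, where $P$ is a Borel subset of $\Gamma\times[t,t+\tau)$ contained in a small neighborhood of $(0,t)$. Let
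\[
Z:=\{\Phi(p,s-2r):(p,s)\in P\}.
\]
By \eqref{jac}, $\Phi$ is a diffeomorphism near $(0,t)$ and near $(0,t-2r)$, and $|Z|>|W|$.

On the other hand, $d\le2r$ on $Z$, so $Z\cap E^\inn$ lies in the null set $\{d=2r\}$. Also $(Z\oplus B_{2r})\cap D\subseteq W$. Applying \eqref{H1} to $Z\setminus E^\inn$, we get $|Z|\le|W|$, a contradiction.

(c) Let $q(x):=d(x)-\max_{y\in K}\big(d(y)-|x-y|\big)$. Then $q\ge0$ and $\{q=0\}=\mathcal R(K)$. Since the maximum is $1$-Lipschitz in $x$, we have $\nabla d\cdot\nabla q\ge0$ a.e.\ in $\{d>0\}$. Let $\gamma$ be the continuous function which vanishes outside $(s_1,s_4)$, equals $1$ on $[s_2,s_3]$, and is affine on the two remaining intervals. For $h>0$, the function $\zeta:=(1-q/h)^+\gamma(d)$ is Lipschitz, nonnegative and compactly supported in $\{d>2r\}$. By (b),
\[
0\le\int\nabla d\cdot\nabla\zeta\le\int(1-q/h)^+\gamma'(d).
\]
Letting $h\to0$ gives $\int_{\mathcal R(K)}\gamma'(d)\ge0$. Since $K\subseteq\mathcal R(K)$, this implies (c).
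\end{proof}

\subsection{Improvement of flatness}

We say that $E$ is $\e$-flat in $B_R$ if, for some $e\in S^{n-1}$ and up to null sets,
\[
\{x\cdot e<-\e R\}\cap B_R\subseteq E\cap B_R\subseteq\{x\cdot e<\e R\}.
\]

\begin{proposition}\label{P:improve}
There is $\theta=\theta(n)\in(0,1/8)$ such that, for every $L>0$, there is $\e_0=\e_0(n,L)>0$ with the following property. Let $E$ be a Class~A minimizer for $\Per_r$ with $0\in\partial E$. If $E$ is $\e$-flat in $B_R$, with $\e\le\e_0$ and $r\le L\e R$, then $E$ is $\e/2$-flat in $B_{\theta R}$.
\end{proposition}

\begin{proof}
We argue by compactness. After scaling and rotating, let $E_k$ be Class~A minimizers for $\Per_{r_k}$, with $0\in\partial E_k$, that are $\e_k$-flat in $B_1$ in the direction $e_n$. Assume that $\e_k\to0$ and $r_k\le L\e_k$. It suffices to prove the conclusion for large $k$ along a subsequence, with $\theta$ depending only on $n$. We often omit the index $k$, which is always taken large.

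{\bf Step 1: two limit functions.} Let $d^-:=d_E$ and $d^+:=d_{\R^n\setminus E}$. In $V:=B'_{1/4}\times(\frac18,\frac14)$, define
\[
w^-(x',t):=\frac{d^-(x',-t)-r-t}{\e},\qquad w^+(x',t):=\frac{t+r-d^+(x',t)}{\e}.
\]
By flatness, inside $B_{3/4}$ the set $D$ contains $\{x_n\ge r+\e\}$ and is contained in $\{x_n\ge r-\e\}$. Hence $|w^-|\le1$. For the same reason, the unit vector $\nu$ pointing from $(x',-t)$ to any nearest point of $D$ satisfies
\begin{equation}\label{tilt}
|\nu-e_n|\le C\sqrt\e .
\end{equation}
Symmetric statements hold for $w^+$.

By Lemma~\ref{L:dist}(b), $w^-$ is superharmonic and $w^+$ is subharmonic. By Lemma~\ref{L:dist}(a), the balls with centers $(x',\pm t)$ and radii $d^\pm(x',\pm t)-r$ are disjoint, which means that $w^-\le w^+$. The Caccioppoli inequality bounds $w^\pm$ in $H^1_{\rm loc}(V)$. The identity $|\nabla d^\pm|=1$ gives
\[
2|\partial_tw^\pm|=\e|\nabla w^\pm|^2 .
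\]
So, along a subsequence, $w_k^\pm\to f^\pm$ in $L^1(V)$, where $f^\pm$ depend only on $x'$. Moreover $-1\le f^-\le f^+\le1$, and $\Delta f^-\le0\le\Delta f^+$ in the sense of distributions.

{\bf Step 2: the two limits coincide.} Suppose not. Then there are $a<b$ and a set $G\subseteq B'_{1/4}$ of positive measure on which $f^-<a<b<f^+$. Let
\[
\kappa:=\min\Big\{\frac12,\frac{b-a}{2L}\Big\},\qquad\text{so that}\quad\kappa r\le\frac{b-a}2\,\e .
\]
Fix $\eta\in(0,1)$ with $(1+\kappa-\eta)(1-\eta)>1$. Take a ball $B'\Subset B'_{1/4}$ with $|G\cap B'|>(1-\eta)|B'|$. There is a compact set
\[
K\subseteq\big\{(x',-t):\ x'\in B',\ \tfrac18<t<\tfrac14,\ w^-(x',t)<a\big\}\quad\text{with}\quad|K|\ge\tfrac18(1-\eta)|B'| .
\]
On $K$ we have $\frac18+r-\e\le d^-\le\frac14+r+\e$. By Lemma~\ref{L:dist}(c), the set
\[
X:=\mathcal R(K)\cap\{(3-\kappa)r<d^-<(4-\eta)r\}
\]
satisfies
\begin{equation}\label{X}
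|X|\ge\frac{(1+\kappa-\eta)(1-\eta)}{1+16\e}\,r\,|B'| .
\end{equation}

Let $x\in X$ lie on the segment that starts at $y\in K$ with direction $\nu$, and let $\tilde x:=x+2re_n$. We have
\[
d^-(x+2r\nu)=d^-(x)-2r\in\big(r/2,(2-\eta)r\big).
\]
By \eqref{tilt}, it follows that $0<d^-(\tilde x)<2r$. Thus $\tilde x\notin D\cup E^\inn$, and $X+2re_n\subseteq S_E$ up to a null set. Furthermore, $d^-(x)+x_n\le d^-(y)+y_n<r+a\e$, and so
\[
\tilde x_n<a\e+\kappa r\le\frac{a+b}2\,\e .
\]
The symmetric argument for $w^+$ gives a subset of $S_E\cap\{x_n>\frac{a+b}2\e\}$ whose measure also satisfies \eqref{X}. These two subsets of $S_E$ are disjoint. Let $B''$ be a ball with $B'\Subset B''\subseteq B'_{1/4}$. By \eqref{tilt}, both subsets lie in the cylinder $\mathcal C:=B''\times(-\frac12,\frac12)$. Hence
\begin{equation}\label{lower}
\liminf_{k\to+\infty}\Per_{r_k}(E_k,\mathcal C)\ge(1+\kappa-\eta)(1-\eta)|B'| .
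\end{equation}

Now let $F$ equal $\{x_n<0\}$ in $\mathcal C$ and $E$ elsewhere. Inside $\mathcal C\oplus B_r$, the set $S_F$ is contained in
\[
\{|x_n|<r\}\cup\{\dist(x',\partial B'')<r,\ |x_n|<r+\e\}.
\]
Minimality gives $\Per_r(E,\mathcal C)\le|B''|+C(r+\e)$. This contradicts \eqref{lower} when $B''$ is close to $B'$.

{\bf Step 3: conclusion.} By Steps 1 and 2, $f:=f^-=f^+$ is harmonic in $B'_{1/4}$, and $|f|\le1$. The mean value inequalities in balls of radius $1/32$ give $\sigma_k\to0$ such that
\[
w_k^-(x',\tfrac3{16})\ge f(x')-\sigma_k,\qquad w_k^+(x',\tfrac3{16})\le f(x')+\sigma_k\qquad\text{for }x'\in B'_{1/8}.
\]
By Lemma~\ref{L:dist}(a), the points of $B_{1/8}$ with $x_n<\e_k(f(x')-\sigma_k)$ are interior to $E_k$. Those with $x_n>\e_k(f(x')+\sigma_k)$ are interior to its complement. Since $0\in\partial E_k$, we get $f(0)=0$.

By interior estimates, $|f(x')-\nabla f(0)\cdot x'|\le C\theta^2$ in $B'_\theta$. Choose $\theta<1/8$ with $C\theta\le1/4$. Then $E_k$ is $\e_k/2$-flat in $B_\theta$, in the direction of $(-\e_k\nabla f(0),1)$.
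\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:flat}]
A translation of $E$ does not change the limit of $E/R_j$, so we may assume $0\in\partial E$. The set $E/R_j$ is a Class~A minimizer for $\Per_{r/R_j}$. Apply Theorem~\ref{T:density} to it and to its complement. We find that the boundary of the limit half-space passes through $0$, and that, for each $\e>0$, the set $E$ is $\e$-flat in $B_{R_j}$ for all large $j$.

Fix $h>0$ and $\e\le\e_0(n,r/h)$. Starting from a large $R_j$, we can apply Proposition~\ref{P:improve} repeatedly, with this same $\e$, as long as $\e R\ge h$. So $E$ is $\e$-flat in some ball $B_R$ with $\theta h\le\e R<h$. Letting $\e\to0$, we obtain $e_h\in S^{n-1}$ such that, up to null sets,
\[
\{x\cdot e_h<-h\}\subseteq E\subseteq\{x\cdot e_h<h\}.
\]
Letting $h\to0$ shows that $E$ is a half-space.
\end{proof}

\subsection{Blow-down limits}

The next lemma is in the spirit of the $\Gamma$-convergence of $\Per_r$ to the perimeter \cite{CLL}. We give a direct proof.

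\begin{lemma}\label{L:blow}
Let $E_j$ be Class~A minimizers for $\Per_{r_j}$, with $r_j\to0$. Then a subsequence converges in $L^1_{\rm loc}$ to a set $E_\infty$ that minimizes the classical perimeter in every ball.
\end{lemma}

\begin{proof}
Comparing $E_j$ with $E_j\setminus B_{R+r_j}$ gives $|S_{E_j}\cap B_R|\le|B_{R+2r_j}\setminus B_R|$. By \eqref{fE}, the functions $f_{E_j}$ are bounded in $W^{1,1}_{\rm loc}$, and $f_{E_j}-\chi_{E_j}\to0$ in $L^1_{\rm loc}$. So a subsequence of $E_j$ converges to a set $E_\infty$ of locally finite perimeter. Moreover,
\begin{equation}\label{lsc}
\int\zeta\,d|D\chi_{E_\infty}|\le\liminf_{j\to+\infty}\frac1{2r_j}\int_{S_{E_j}}\zeta
\end{equation}
for every $\zeta\in C_c^\infty(\R^n;[0,1])$.

Let $\varphi\in C^\infty(\R^n;[0,1])$ and $w:=\zeta\varphi+(1-\zeta)\chi_{E_j}$. For $B=B_{r_j}(x)$ and a.e.\ $x$, we have
\begin{align*}
\osc_Bw&\le\zeta(x)\osc_B\varphi+(1-\zeta(x))\osc_B\chi_{E_j}+2r_j\sup_B|\nabla\zeta|\,\sup_B|\varphi-\chi_{E_j}|,\\
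\sup_B|\varphi-\chi_{E_j}|&\le|\varphi-\chi_{E_j}|(x)+\osc_B\varphi+\chi_{S_{E_j}}(x).
\end{align*}
The level sets $\{w>s\}$, with $0<s<1$, are competitors for $E_j$. By \eqref{coarea}, the energy of $w$ in a large ball is therefore at least that of $E_j$. Integrating the inequalities above and using \eqref{lsc}, we find
\[
\int\zeta\,d|D\chi_{E_\infty}|\le\int\zeta|\nabla\varphi|+\int|\nabla\zeta|\,|\varphi-\chi_{E_\infty}| .
\]
Now let $F$ have locally finite perimeter, with $F\Delta E_\infty$ bounded. Take $\zeta=1$ in a neighborhood of the closure of $F\Delta E_\infty$, and let $\varphi$ run through the mollifications of $\chi_F$. In the limit, $\int\zeta\,d|D\chi_{E_\infty}|\le\int\zeta\,d|D\chi_F|$. This is the minimality of $E_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Bern}{\rm(i)}]
If $E$ is neither $\varnothing$ nor $\R^n$, we may assume $0\in\partial E$. By Lemma~\ref{L:blow}, for some $R_j\to+\infty$ the sets $E/R_j$ converge to an entire minimizer $E_\infty$ of the perimeter. By Theorem~\ref{T:density}, both $E_\infty$ and its complement have positive measure. For $n\le7$, every such minimizer is a half-space, by the classical theorem of Simons; see \cite[Theorem 17.3]{G}. Theorem~\ref{T:flat} now applies.
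\end{proof}

\section{The Simons cone -- Proof of Theorem~\ref{T:Bern}(ii)}\label{S:Simons}

\begin{proof}[Proof of Theorem~\ref{T:Bern}{\rm(ii)}]
We treat $n=8$. For larger $n$, the maps below are extended by the identity in the variable $z$. Let $s:=|x|$, $t:=|y|$ and $E:=\{s<t\}$, so that
\[
E^\inn=\{t-s\ge\sqrt2\,r\},\qquad E^\out=\{s-t\ge\sqrt2\,r\}.
\]
By Lemma~\ref{L:Hall} and the symmetry that exchanges $x$ and $y$, it is enough to check \eqref{H1}. Define
\[
N:=\sqrt{s^6+t^6},\qquad a:=\frac{rs^2}N,\qquad q:=\frac{t^2}{s^2},\qquad k:=\frac{3q(1-q)}{1-q+q^2}.
\]
On $U:=\{0<t<s,\ a<1\}$, consider the maps
\[
\Phi_\pm(x,y):=(x,y)\pm\frac rN\,(s^2x,-t^2y)=\big((1\pm a)x,(1\mp qa)y\big).
\]
They satisfy $|\Phi_+-\Phi_-|=2r$, and they preserve the directions of $x$ and $y$. Write $(s^3,t^3)/N=(\cos\varphi,\sin\varphi)$, with $\varphi\in(0,\pi/4)$. Then $\Phi_\pm$ sends $(s,t)$ to $(s\pm r\cos\varphi,\,t\mp r\sin\varphi)$, and the condition $a<1$ reads $r\cos\varphi<s$.

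{\bf Step 1: the Jacobians.} The planar field $(s^3,-t^3)/N$ has unit length, so its derivative has zero determinant. Its divergence is $3s^2t^2(t^4-s^4)/N^3=-ka/r$. Hence the Jacobians of $\Phi_\pm$ are
\[
J_\pm=(1\pm a)^3(1\mp qa)^3(1\mp ka).
\]
For $q\in[0,1]$ we have $0\le k\le1$, because $q(1-q)\le1/4$. We also have $k\le3(1-q)$, because $q\le1-q+q^2$. So $J_\pm>0$, and $k^j\le k\le3(1-q^j)$ for all $j\ge1$. Therefore
\begin{equation}\label{JJ}
\log\frac{J_+}{J_-}=2\sum_{j\ \rm odd}\frac{a^j}{j}\,\big(3-3q^j-k^j\big)\ge0 .
\end{equation}

{\bf Step 2: $\Phi_-(U)$ covers almost all of $\R^8\setminus E^\inn$.} Let $s_0,t_0>0$, with $t_0-s_0<\sqrt2\,r$. The function
\[
\varphi\mapsto\Big(\frac{t_0-r\sin\varphi}{s_0+r\cos\varphi}\Big)^3-\tan\varphi
\]
is positive at $0$ and negative at $\pi/4$. At one of its zeros, let $(s,t):=(s_0+r\cos\varphi,\,t_0-r\sin\varphi)$. Then $0<t<s$ and $r\cos\varphi<s$, and $\Phi_-$ sends $(s,t)$ to $(s_0,t_0)$.

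{\bf Step 3: $\Phi_+$ is injective, with values in $E^\out$.} Let $(s_1,t_1)$ be the radii of a point of $\Phi_+(U)$. Every preimage has $(s,t)=(s_1-r\cos\varphi,\,t_1+r\sin\varphi)$, where $\varphi<\pi/4$ is a zero of
\[
H(\varphi):=\frac13\log\tan\varphi+\log\frac{s_1-r\cos\varphi}{t_1+r\sin\varphi}
\]
in the interval $I:=\{\varphi\in(0,\pi/4]:2r\cos\varphi<s_1\}$. At any zero of $H$ in $I$, the corresponding pair $(s,t)$ has $q\le1$ and $a<1$, and
\[
H'(\varphi)=\frac1{3\sin\varphi\cos\varphi}+\frac{r\sin\varphi}s-\frac{r\cos\varphi}t=\frac{N^2}{3s^3t^3}\,(1-ka)>0 .
\]
So the zero is unique, and $H$ is positive to its right. The first fact gives injectivity. The second gives $H(\pi/4)>0$, that is, $s_1-t_1>\sqrt2\,r$.

{\bf Step 4: conclusion.} Let $Z$ be a bounded Borel set disjoint from $E^\inn$, and let $Y:=\Phi_-^{-1}(Z)\subseteq U$. The area formula, Steps 2 and 3, and \eqref{JJ} give
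\[
|Z|\le\int_YJ_-\le\int_YJ_+=|\Phi_+(Y)|\le\big|\{\dist(\cdot,Z)\le2r\}\cap E^\out\big| .
\]
Since $\{\dist(\cdot,Z)=2r\}$ is null, this is \eqref{H1}.
\end{proof}

\end{document}
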